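# Gluing manifold-valued generalized functions chart by chart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunzinger, Steinbauer and Vickers proved that the Colombeau generalized maps from a manifold $X$ to a manifold $Y$ form a sheaf. We give a short proof from the definitions, using only cutoff functions, compactness and the chain rule. It needs no embedding of $Y$, no tubular neighbourhood and no earlier theorem on generalized functions. The same proof covers generalized vector bundle homomorphisms.

## 1. The theorem

Manifolds are smooth, Hausdorff and second countable. Put $I=(0,1]$. A *net* on an open set $U\subseteq X$ is a smooth map $u:I\times U\to Y$, and $u_\varepsilon=u(\varepsilon,\cdot)$. Let $d$ be a Riemannian distance on $Y$. We use only that $d$ induces the topology.

We recall the definitions of [3], in the form used in [6, Def. 1.1]. Below, $L$ is any compact subset of a chart domain in $U$, and $\partial^\gamma$ is any derivative in that chart, including order zero. Likewise $L'$ is any compact subset of the domain of a chart $\psi$ of $Y$. We write $\psi u$ for $\psi\circ u$.

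A net $u$ is *moderate* if:

- **(M1)** For each compact $K\subseteq U$ there is a compact $K'\subseteq Y$ with $u_\varepsilon(K)\subseteq K'$ for all small $\varepsilon$.
- **(M2)** For each choice of the data above there is $N$ with $\partial^\gamma(\psi u_\varepsilon)=O(\varepsilon^{-N})$ uniformly on $L\cap u_\varepsilon^{-1}(L')$.

Two moderate nets are *equivalent*, written $u\sim v$, if:

- **(E1)** $d(u_\varepsilon,v_\varepsilon)\to0$ uniformly on compact sets.
- **(E2)** For each choice of the data and each $q$, we have $\partial^\gamma(\psi u_\varepsilon-\psi v_\varepsilon)=O(\varepsilon^q)$ uniformly on $L\cap u_\varepsilon^{-1}(L')\cap v_\varepsilon^{-1}(L')$.

The set of equivalence classes is $\mathcal G[U,Y]$.

**Theorem 1** (Kunzinger–Steinbauer–Vickers [6, Thm. 2.3]). *The presheaf $U\mapsto\mathcal G[U,Y]$ is a sheaf of sets on $X$.*

### The known proof

The only earlier proof I know is that of [6], which is also the one outlined in the survey [4]. It averages the local nets in an ambient Euclidean space and retracts the average to $Y$. It uses:

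1. the characterization of moderateness and equivalence by composition with smooth functions on $Y$ [5, Prop. 3.2, Thm. 3.3], which includes a reduction to estimates of order zero;
2. Whitney's embedding theorem, and a proposition identifying $\mathcal G[X,Y]$ with a set of vector-valued generalized functions;
3. the tubular neighbourhood theorem, and an extension of the retraction;
4. a compact exhaustion and a Lebesgue number argument, to keep the average inside the tube;
5. a reparametrization of $\varepsilon$.

### What is new

The proof below dispenses with items 1–4. It consists of one calculus lemma (§2) and one explicit construction (§3), and rests on two ideas.

First, we localize in $X\times Y$. A net can oscillate through many charts of $Y$ on every open subset of $X$, so cutoffs on $X$ do not confine it to a chart. Cutoffs on $X\times Y$, evaluated on its graph, do.

Second, with the resulting weights $t_k$, we replace the average of the local nets $u^k$ by the nested expression

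$$
t_1u^1+(1-t_1)\Bigl(t_2u^2+(1-t_2)\bigl(t_3u^3+\cdots\bigr)\Bigr).
$$

Each convex combination is computed in its own chart. The expression stops as soon as a weight equals $1$, so there is no convergence to prove.

In a vector space this is the classical formula $t_k\prod_{j<k}(1-t_j)$ for a partition of unity [7, Thm. 2.13]. Working one chart at a time is familiar from smooth approximation [2, Ch. 2]. We keep the idea of item 5 from [6], with a simpler formula.

Section 4 is not needed for Theorem 1. It applies the construction to two companion theorems of [6]. It also shows that Theorem 1 fails for nets with arbitrary dependence on $\varepsilon$, so some step like item 5 is necessary.

## 2. The definitions at a point of $X\times Y$

Let $u$ be a net on $U$, and let $z=(a,b)\in U\times Y$. The words *at $z$* refer to the limit

$$
(\varepsilon,x,u_\varepsilon(x))\longrightarrow(0,a,b).
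$$

Thus a statement about $(\varepsilon,x)$ holds *eventually* if it holds on one of the open sets

$$
\{(\varepsilon,x):\varepsilon<\delta,\ (x,u_\varepsilon(x))\in\Omega\},
$$

where $\delta>0$ and $\Omega$ is an open neighbourhood of $z$. If one of these sets is empty, every statement holds eventually. Two nets that satisfy (E1) near $a$ give the same meaning to "eventually". Taking a finite subcover gives the following principle.

> **(C)** A statement or $O$-estimate that holds eventually at each point of a compact set $Q\subseteq U\times Y$ holds, for small $\varepsilon$, uniformly in all $x$ with $(x,u_\varepsilon(x))\in Q$.

Consider a vector-valued function of $(\varepsilon,x)$ that is eventually defined and smooth. Call it *moderate at $z$* if each $x$-derivative is $O(\varepsilon^{-N})$ for some $N$, and *negligible at $z$* if each is $O(\varepsilon^q)$ for all $q$. Order zero is included. By the chain and product rules:

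- these notions do not depend on the chart at $a$;
- a smooth function of moderate functions that converge to a point of its domain is moderate;
- the product of a moderate function and a negligible function is negligible.

If $u$ is a moderate net, then $\psi u$ is moderate at $z$ for every chart $\psi$ at $b$. This is (M2) with $L,L'$ neighbourhoods of $a,b$.

A *partial net* is a smooth map from an open subset of $I\times X$ to $Y$. A partial net $v$ *matches $u$ at $z$* if it is eventually defined, it tends to $b$, and $\psi v-\psi u$ is negligible for every chart $\psi$ at $b$.

**Lemma.** *Let $u$ be a moderate net on $U$.*

*(a) To check that $v$ matches $u$ at $z$, one chart $\psi$ suffices.*

*(b) If a partial net matches $u$ at every point of $U\times Y$, then for each compact $K\subseteq U$ its domain contains some $(0,\delta)\times K$.*

*(c) A net $v$ on $U$ is moderate and equivalent to $u$ if and only if it matches $u$ at every point of $U\times Y$.*

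**Proof.** (a) Near $\psi(b)$, a change of chart $h$ satisfies

$$
h(p)-h(p')=\Bigl(\int_0^1Dh\bigl(p'+s(p-p')\bigr)\,ds\Bigr)(p-p').
$$

For $p=\psi v$ and $p'=\psi u$, the first factor is moderate and the second is negligible.

(b), (c) Suppose $v$ matches $u$ everywhere. Apply (C) to $K\times K'$, with $K'$ from (M1). This gives (b) and (E1). Since $K'$ has a compact neighbourhood, (M1) for $v$ follows.

If $v$ is a net on $U$, then by (E1) we may also use $v$ in place of $u$ in (C). Apply (C) to $L\times L'$. At each point of this set $\psi v-\psi u$ is negligible, and hence $\psi v$ is moderate. This gives (E2), and (M2) for $v$.

Conversely, let $v\sim u$. Then $v\to b$ at $z$ by (E1). Negligibility is (E2) with $L,L'$ neighbourhoods of $a,b$. ∎

## 3. Proof of Theorem 1

Open subsets of $X$ are manifolds, so it suffices to consider an open cover $(U_\alpha)$ of $X$ itself. By part (c) of the Lemma, moderate nets that are equivalent on every $U_\alpha$ are equivalent on $X$. It remains to glue.

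Let $u^\alpha$ be moderate nets on $U_\alpha$ that are equivalent on overlaps. At $z=(a,b)$, all the $u^\alpha$ with $a\in U_\alpha$ define the same limit and match one another. Call a partial net *good at $z$* if it matches one of them, and hence all of them. We construct a net that is good everywhere.

### Step 1. The construction

Since $X\times Y$ is second countable, there are smooth functions $\rho_1,\rho_2,\ldots:X\times Y\to[0,1]$ such that:

- near each point, some $\rho_k$ is identically $1$;
- $\rho_k$ has compact support in $U_k\times W_k$, where $U_k$ is a member of the cover and $(W_k,\psi_k)$ is a chart of $Y$ with convex image.

Let $u^k$ be the given net on $U_k$, and put

$$
t_k(\varepsilon,x)=\rho_k\bigl(x,u^k_\varepsilon(x)\bigr).
$$

This vanishes for $x$ outside a fixed compact subset of $U_k$, so it extends by zero to a smooth function on $I\times X$.

For a partial net $v$, define

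$$
T_kv=
\begin{cases}
u^k & \text{on }\operatorname{int}\{t_k=1\},\\
v & \text{on }\operatorname{int}\{t_k=0\}\cap\operatorname{dom}v,\\
\psi_k^{-1}\bigl(t_k\,\psi_ku^k+(1-t_k)\,\psi_kv\bigr) & \text{on }(u^k)^{-1}(W_k)\cap v^{-1}(W_k).
\end{cases}
\tag{1}
$$

The three sets are open, and the formulas agree on overlaps. So $T_kv$ is a partial net on their union.

If $v'$ extends $v$, then $T_kv'$ extends $T_kv$. Since $T_{k+1}\varnothing$ extends the empty map $\varnothing$, it follows that $T_1\cdots T_{k+1}\varnothing$ extends $T_1\cdots T_k\varnothing$. Therefore

$$
w=\bigcup_{k\ge1}T_1T_2\cdots T_k\varnothing
\tag{2}
$$

is a partial net.

### Step 2. The partial net $w$ is good everywhere

Fix $z=(a,b)$. We claim that *if $v$ is good at $z$, then so is $T_kv$.*

Suppose $z\notin\operatorname{supp}\rho_k$. Then $t_k=0$ eventually. Indeed, if $a\in U_k$ then $(x,u^k_\varepsilon(x))\to z$, and otherwise $t_k$ vanishes for all $x$ near $a$. Hence $T_kv=v$ eventually.

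Suppose $z\in\operatorname{supp}\rho_k$. Then $a\in U_k$, and both $u^k$ and $v$ tend to $b\in W_k$. The third line of (1) therefore applies eventually, and gives

$$
\psi_k(T_kv)-\psi_ku^k=(1-t_k)(\psi_kv-\psi_ku^k).
\tag{3}
$$

The first factor is moderate by the chain rule, and the second is negligible. So the left side is negligible, and in particular $T_kv\to b$. Part (a) of the Lemma now proves the claim.

Choose $k$ with $\rho_k=1$ near $z$. Eventually $t_k=1$, and so eventually $T_k\varnothing=u^k$. Thus $T_k\varnothing$ is good at $z$. By the claim, so is $T_1\cdots T_k\varnothing$, and hence so is its extension $w$.

### Step 3. A net defined on all of $I\times X$

Take a locally finite smooth partition of unity $(\chi_j)$ on $X$, each member having compact support in some $U_\alpha$. By part (b) of the Lemma, $w$ is defined on $(0,\delta_j)\times\operatorname{supp}\chi_j$ for some $\delta_j\in I$. Choose smooth maps $\theta_j:I\to(0,\delta_j)$ with $\theta_j(\varepsilon)=\varepsilon$ for small $\varepsilon$. Put

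$$
\mu(\varepsilon,x)=\sum_j\chi_j(x)\theta_j(\varepsilon),
\qquad
u(\varepsilon,x)=w\bigl(\mu(\varepsilon,x),x\bigr).
$$

Since $0<\mu(\varepsilon,x)<\max\{\delta_j:\chi_j(x)>0\}$, the map $u$ is defined and smooth on all of $I\times X$. On each compact subset of $X$ only finitely many $\chi_j$ are nonzero, so there $\mu=\varepsilon$ for small $\varepsilon$. Hence $u=w$ eventually at every $z$, and $u$ is good everywhere.

By part (c) of the Lemma, $u|_{U_\alpha}$ is moderate and equivalent to $u^\alpha$ for every $\alpha$. Every compact subset of $X$ is a finite union of compact subsets of the sets $U_\alpha$, so $u$ is moderate on $X$. Its class is the required gluing. ∎

## 4. Complements

### 4.1. Vector bundle homomorphisms

Let $E\to X$ and $F\to Y$ be vector bundles. A net on $U$ is now a smooth map $u:I\times E|_U\to F$ such that each $u_\varepsilon$ is a bundle homomorphism. It has a base net $\underline u$. In bundle charts it is a pair $(\psi\underline u,A)$ of functions of $(\varepsilon,x)$, where $A$ is the matrix of the fibre map.

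Moderateness and equivalence are defined by (M1) and (E1) for the base nets, together with (M2) and (E2) for these pairs. The sets on which the estimates are uniform are formed with the base nets. The quotient is $\operatorname{Hom}_{\mathcal G}[E|_U,F]$ [6, Def. 1.3].

**Theorem 2** ([6, Thm. 2.5]). *The presheaf $U\mapsto\operatorname{Hom}_{\mathcal G}[E|_U,F]$ is a sheaf.*

The proof in [6] uses two further results of [5], one of them to make the base maps of the local representatives coincide. Here base and fibre are glued together.

**Proof.** Follow §§2–3, using the base nets to define domains, limits and the weights $t_k$. In the definition of matching, require the difference of the pairs to be negligible.

A change of bundle charts sends $(p,A)$ to $(h(p),G(p)AH(x))$, where $h,G,H$ are smooth. The identity

$$
G(p)A-G(p')A'=\bigl(G(p)-G(p')\bigr)A+G(p')(A-A'),
$$

together with the integral formula for $h$ and $G$, proves part (a) of the Lemma. The proofs of (b) and (c) are unchanged.

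In (1), replace $\psi_k$ by a bundle chart $F|_{W_k}\to\psi_k(W_k)\times\mathbb R^r$ with convex image. The weight $t_k$ is constant on each fibre of $E$. Hence $T_kv$ again maps fibres linearly to fibres, and (3) holds for the pairs. So Steps 1 and 2 apply. In Step 3, put $u(\varepsilon,e)=w(\mu(\varepsilon,x),e)$ for $e\in E_x$. ∎

### 4.2. Embedding continuous maps

Here we use the standard scalar regularization by convolution in charts [1, Thm. 3.2.10], as does [6, proof of Thm. 3.1]. It assigns to each continuous real function $g$ on an open subset of $X$ a smooth moderate net $Rg$ that converges to $g$ locally uniformly. Up to negligible nets, $R$ commutes with restriction and fixes smooth functions. Moderate and negligible mean here that the estimates of §2 hold locally uniformly in $x$. We apply $R$ componentwise to vector-valued functions.

**Theorem 3** ([6, Thm. 3.1]). *There is an injective sheaf morphism $\iota:C(\cdot,Y)\to\mathcal G[\cdot,Y]$ that sends each smooth map to the class of its constant net. The representatives of $\iota(f)$ converge to $f$ locally uniformly.*

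**Proof.** Choose the following data:

- charts $\psi_k$ from open sets $W_k\subseteq Y$ onto $\mathbb R^n$;
- functions $\beta_k\in C_c^\infty(W_k)$ such that the sets $\{\beta_k=1\}$ cover $Y$;
- smooth maps $c_k:Y\to\mathbb R^n$ equal to $\psi_k$ near $\operatorname{supp}\beta_k$;
- a smooth $\tau:\mathbb R\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.

For $f\in C(U,Y)$, define $w$ by (1) and (2), with

$$
u^k=\psi_k^{-1}\circ R(c_k\circ f),\qquad t_k=\tau\circ R(\beta_k\circ f).
$$

Fix $a\in U$, put $b=f(a)$, and choose $k$ with $\beta_k(b)=1$. Let $g=(\beta_1,c_1,\dots,\beta_k,c_k)$. Define $\Phi(s_1,p_1,\dots,s_k,p_k)$ as follows. Start with $y=\psi_k^{-1}(p_k)$. For each $j<k$ with $b\in\operatorname{supp}\beta_j$, in decreasing order, replace $y$ by

$$
\psi_j^{-1}\bigl(\tau(s_j)p_j+(1-\tau(s_j))\psi_j(y)\bigr).
$$

Then $\Phi$ is defined and smooth near $g(b)$, and $\Phi\circ g=\mathrm{id}$ near $b$.

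As $(\varepsilon,x)\to(0,a)$ we have $R(g\circ f)\to g(b)$. So eventually $t_k=1$, and $t_j=0$ for each $j<k$ with $b\notin\operatorname{supp}\beta_j$. Hence, near $(0,a)$, the map $w$ is defined and

$$
w=\Phi\circ R(g\circ f).
\tag{4}
$$

Step 3 turns $w$ into a net that still satisfies (4) near each $(0,a)$. This net converges to $f$ locally uniformly, which gives (M1). The limits at points off the graph of $f$ are vacuous, so (4), the chain rule and (C) give (M2). Let $\iota(f)$ be its class.

By the integral formula and part (c) of the Lemma, a negligible change of $R(g\circ f)$ in (4) does not change the class. Thus $\iota$ commutes with restriction. For smooth $f$ it gives the class of $\Phi\circ g\circ f=f$. By (E1) every representative of $\iota(f)$ converges to $f$, so $\iota$ is injective. ∎

### 4.3. Regularity in $\varepsilon$ is needed

Step 3 substitutes a function of $x$ for $\varepsilon$, and so relies on the regular dependence of nets on $\varepsilon$. Every proof must use this hypothesis somewhere.

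**Proposition 4.** *If nets are allowed to be arbitrary families $(u_\varepsilon)$ of smooth maps, then $\mathcal G[\cdot,S^1]$ fails to be a sheaf on some $3$-manifold.*

**Proof.** Let $X_1,X_2,\ldots$ be copies of $S^1\times\{|\omega|<1\}\subset\mathbb C^2$. Identify $X_m$ with an open subset of $X_{m+1}$ by the embedding

$$
(\zeta,\omega)\mapsto(\zeta^2,\ \zeta/2+\omega/4)
$$

from the usual solenoid construction, and let $X=\bigcup_mX_m$. The core circle $\gamma_m$ of $X_m$ is homotopic to $\gamma_{m+1}$ traversed twice. So the degree on $\gamma_1$ of any continuous map $X\to S^1$ is divisible by every power of $2$, and is therefore zero.

The projections $p_m:X_m\to S^1$ satisfy $p_{m+1}=p_m^2$ on $X_m$. With $N=\lfloor\log_2(1/\varepsilon)\rfloor$, put $u^m_\varepsilon=p_m^{2^{N-m}}$ if $N\ge m$, and $u^m_\varepsilon=1$ otherwise. These nets are moderate, because the exponents are at most $1/\varepsilon$. Any two of them agree on their common domain for small $\varepsilon$.

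By (E1), a gluing $u$ would have $\deg(u_\varepsilon|_{\gamma_1})=2^{N-1}\ne0$ for small $\varepsilon$. This is impossible. ∎

In that setting Vernaeve [8, §2] introduced locally defined generalized maps, and gave a topological condition under which they have globally defined representatives. The net $(p_{N(\varepsilon)})$ shows that some condition is required.
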